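\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,booktabs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Infinitely Many Mutation Classes in One Deformation Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In every dimension $n\geq4$ we construct infinitely many Fano polytopes, no two of them mutation equivalent, whose toric varieties are all $\Q$-Gorenstein deformation equivalent through klt Fano varieties. Thus the converse to Ilten's theorem fails, even up to finite ambiguity. We also show that the converse fails for fake weighted projective threefolds.
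\end{abstract}
\maketitle

\section{Introduction}
This paper compares mutations of Fano polytopes with deformations of toric Fano varieties. Mutations were introduced in~\cite{ACGK12} as part of a programme to classify Fano varieties using mirror symmetry. By a theorem of Ilten~\cite{Ilt12}, refined by Petracci~\cite{Pet21}, mutation equivalent polytopes define $\Q$-Gorenstein deformation equivalent varieties. So there is a map from mutation classes to deformation classes, and one would like to know how close it is to being injective. For polygons it is finite-to-one, by the finiteness theorem of Kasprzyk, Nill, and Prince~\cite{KNP17}. Its injectivity for polygons is Conjecture~A of~\cite{ACC16}, a proof of which, following Hacking, is sketched by Corti~\cite{Cor23}. In higher dimensions, Coates, Gonshaw, Kasprzyk, and Nabijou~\cite{CGKN14} studied mutations between simplices, guided by the expectation that mutations give a one-skeleton for the tropicalised Hilbert scheme; see also~\cite{Cho26}. It is known that one polytope can lead to several smoothings~\cite{Pet19}, but we know of no earlier result deciding injectivity or finiteness in any dimension above two.

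We prove that in every dimension $n\geq4$ the map has an infinite fibre (Theorem~\ref{thm:main}). The deformations are built in~\S\ref{sec:def} from Ilten's pencils and from an involution that lies outside the torus on the general fibre and inside it on the special fibre. They let us replace one Minkowski decomposition of a polygon by another, in the spirit of Altmann~\cite{Alt95}, in situations where mutations cannot. In~\S\ref{sec:adapted} we control all mutations of the resulting polytopes, and show that each mutation class is confined to one branch of an infinite tree.

In~\S\S\ref{sec:inv}--\ref{sec:fake} we show that injectivity already fails in dimension three. We extend part of the singularity content of Akhtar and Kasprzyk~\cite{AK14} to this dimension, and use it to separate two fake weighted projective spaces that are fibres of one family over an irreducible curve (Theorem~\ref{thm:fake}). We work over $\C$ throughout.

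\section{Mutations}
Let $N\cong\Z^n$ be a lattice with dual $M$. For a polytope $Z\subset N_\Q$ and $m\in M_\Q$, write $Z_m$ for the face on which $m$ is least, and set
\[
h_Z(m):=-\min\{m(v)\mid v\in Z\}.
\]
The support function $h_Z$ is convex and is additive under Minkowski sums. It is integer-valued on $M$ exactly when $Z$ is a lattice polytope. A lattice polytope $P$ is \emph{Fano} if it has primitive vertices and contains the origin in its interior. Its spanning fan defines a toric Fano variety $X_P$, and its dual is $P^\vee=\{h_P\leq1\}$.

\begin{definition}
Let $w\in M$ be primitive, let $F\subset w^\perp$ be a lattice polytope, and set $\psi(m):=m+h_F(m)w$. A Fano polytope $Q$ is the \emph{mutation} of a Fano polytope $P$ by $(w,F)$ if $h_Q\circ\psi=h_P$. \emph{Mutation equivalence} is generated by mutations and lattice isomorphisms.
\end{definition}

Every combinatorial mutation in the sense of~\cite[\S3]{ACGK12} has this dual description; see also~\cite[\S3]{CGKN14}. The inverse mutation is given by $(-w,F)$. Translating $F$ changes $Q$ by an element of $\GL(N)$, so we always assume that $F$ is not a point.

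\begin{lemma}\label{lem:basic}
Let $Q$ be the mutation of $P$ by $(w,F)$.
\begin{enumerate}
\item $P_w=Q_w+h_P(w)F$ and $Q_{-w}=P_{-w}+h_P(-w)F$. In particular, each edge of $F$ is parallel to an edge of $P_w$ of lattice length at least $h_P(w)$.
\item Each vertex of $Q$ equals $v+w(v)a$ for some vertices $v$ of $P$ and $a$ of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For small $\delta>0$ we have $h_P(w+\delta m)=h_P(w)+\delta h_{P_w}(m)$, and also $\psi(w+\delta m)=(1+\delta h_F(m))w+\delta m$. Comparing coefficients of $\delta$ in $h_Q\circ\psi=h_P$ gives the first identity. The second is the first one for the inverse mutation. For~(ii), on a region where $h_F(m)=-m(a)$ and $h_P(\psi^{-1}m)=-(\psi^{-1}m)(v)$, we have $h_Q(m)=-m(v+w(v)a)$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $N_1,N_2\subset N$ be saturated sublattices spanning complementary subspaces, let $P_i$ be a Fano polytope for $N_i$, and let $P:=\conv(P_1\cup P_2)$. Suppose that:
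\begin{enumerate}
\item every edge of $P$ not contained in $P_1$ has lattice length one;
\item every $m\in M$ with $h_P(m)\leq1$ vanishes on $N_2$.
\end{enumerate}
Then every mutation of $P$ is isomorphic to $\conv(Q_1\cup P_2)$ for some mutation $Q_1$ of $P_1$.
\end{lemma}
\begin{proof}
Let $Q$ be the mutation by $(w,F)$, where $0$ is a vertex of $F$. Suppose that $w$ is non-zero on $N_2$. Then $h_P(w)\geq2$, so $F\subset(N_1)_\Q$ by Lemma~\ref{lem:basic}(i). Choose a vertex $v$ of $P_2$ with $w(v)<0$, and choose $m'$ vanishing on $N_1$ with $P_{m'}=\{v\}$. Near $m'$ we have $h_Q(m)=-m(v)+w(v)h_F(m)$. Since $h_F$ is not linear near $m'$, this contradicts the convexity of $h_Q$.

Hence $w$ vanishes on $N_2$. Then $P_w\subset P_1$, and so again $F\subset(N_1)_\Q$. The claim follows from $h_P=\max\{h_{P_1},h_{P_2}\}$. If $w|_{N_1}$ is $l$ times a primitive vector, then the factor used for $P_1$ is $lF$.
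\end{proof}

\section{Deformations}\label{sec:def}
\begin{definition}
A \emph{Fano family} is a flat projective morphism to a smooth connected curve whose fibres are klt Fano varieties and which is $\Q$-Gorenstein: for some $r>0$ there is a line bundle restricting to $\omega^{[r]}$ on every fibre. \emph{Deformation equivalence}, written $\sim$, is generated by being fibres of one Fano family.
\end{definition}

The anticanonical ring $R(P)$ of $X_P$ is the algebra of the semigroup $\{(m,k)\in M\times\Z\mid h_P(m)\leq k\}$, graded by $k$. It is normal and Gorenstein.

\begin{lemma}\label{lem:open}
Let $\cR$ be a flat, finitely generated, positively graded algebra over a smooth curve, and let $G$ be a finite group of graded automorphisms of $\cR$ over the curve. Suppose that the fibre $R_o$ at a point $o$ is a normal Gorenstein semigroup algebra, and that $G\times\C^\times$ acts on $\Spec R_o$ freely in codimension one. Then $(\Proj\cR)/G$ is a Fano family near $o$, with fibres $(\Proj R_t)/G$.
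\end{lemma}
\begin{proof}
Taking invariants commutes with base change. Being Gorenstein with rational singularities is an open condition in flat families~\cite{Elk78}. Because of the grading, it holds on all of $\Spec R_t$ for $t$ near $o$. The action there is still free in codimension one, by semicontinuity of fibre dimension. Near $o$ the relative dualising module is $\cR(-a)$, with $a>0$. For sufficiently divisible $r$, the bundle $\mathcal{O}(ra)$ therefore descends to a relatively ample line bundle restricting to $\omega^{[-r]}$ on each fibre. Locally each fibre is a finite quotient, free in codimension one, of a slice to the $\C^\times$-action on $\Spec R_t$. Such slices are canonical, so the fibres are klt.
\end{proof}

We use the following form of Ilten's construction~\cite{Ilt12}. Let $M'$ be a lattice and let $p_1,p_2,p_3$ be convex, homogeneous, rational piecewise linear functions on the cone in $M'_\Q\times\Q$ over a rational polytope at height one. Let $\lambda_1,\lambda_2,\lambda_3$ be linear forms in $x,y$ with coefficients in $\C[t]$, non-zero for every value of $t$. Define
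\begin{equation}\label{eq:ring}
\cR:=\bigoplus_u\lambda_1^{\lceil p_1(u)\rceil}\lambda_2^{\lceil p_2(u)\rceil}\lambda_3^{\lceil p_3(u)\rceil}\,\C[t][x,y]_{d(u)}\,\chi^u,\qquad d(u):=-\sum_i\lceil p_i(u)\rceil.
\end{equation}
Here $u=(m,k)$ runs over the lattice points of the cone, and the subscript denotes degree in $x,y$. Each $\lceil p_i\rceil$ is subadditive, so $\cR$ is an algebra, graded by $k$. It is finitely generated by Gordan's lemma and free over $\C[t]$, and its fibres are given by the same formula.

\begin{prop}\label{prop:pencil}
Let $Q$ be the mutation of $P$ by $(w,F)$. Let $G$ be a finite group acting on $\Spec\C[M]$ by monomial maps composed with translations. Suppose that $G$ fixes $\chi^w$, that its linear parts preserve $P$, $F$, and a complement $M'$ to $\Z w$, and that it acts on $X_P$ and $X_Q$ freely in codimension one. Then $X_P/G\sim X_Q/G$.
\end{prop}
\begin{proof}
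Let $\mu$ be the coordinate along $w$. The cone over $P^\vee$ is given by $\mu\geq p(u)$ and $-\mu\geq q(u)$ for convex functions $p,q$. The cone over $Q^\vee$ is given in the same way by $p+h_F$ and $q-h_F$, so $q-h_F$ is convex. In~\eqref{eq:ring} take
\[
(p_1,p_2,p_3)=(p,\ q-h_F,\ h_F),\qquad(\lambda_1,\lambda_2,\lambda_3)=(x,\ y,\ tx+(1-t)y),
\]
and let $G$ act on the $\chi^u$ only. The fibres at $t=0$ and $t=1$ are $R(P)$ and $R(Q)$. Away from these two points, rescaling $x$ and $y$ trivialises the family equivariantly. Now apply Lemma~\ref{lem:open}.
\end{proof}

\begin{prop}\label{prop:inv}
Let $U,V$ be lattice polytopes for a lattice $N'$, and let $\tau\in\frac12N'$. Suppose that
\[
\widetilde P:=\conv\bigl(\{\pm1\}\times U,\ \{0\}\times V\bigr),\qquad P:=\conv\bigl(\{1\}\times2U,\ \{0\}\times V,\ (-1,0)\bigr)
\]
are Fano for the lattices $\Z\oplus N'$ and $(\Z\oplus N')+\Z(\frac12,\tau)$ respectively. Let $\iota$ act on $X_{\widetilde P}$ by inverting the first torus coordinate and translating the others by $\exp(2\pi i\tau)$. Then $X_P\sim X_{\widetilde P}/\iota$.
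\end{prop}
\begin{proof}
Use~\eqref{eq:ring} on the cone over $\{h_U\leq1,\,h_V\leq1\}$, with
\[
(p_1,p_2,p_3)=(h_U,\ h_U,\ -2k),\qquad(\lambda_1,\lambda_2,\lambda_3)=(x+ty,\ x-ty,\ x).
\]
Let $\iota$ act by $y\mapsto-y$ and $\chi^{(m,k)}\mapsto(-1)^{2m(\tau)}\chi^{(m,k)}$.

For $t\neq0$ the fibre has as a basis the elements $\lambda_1^{k+\mu}\lambda_2^{k-\mu}x^{-2k}\chi^{(m,k)}$ with $|\mu|\leq k-h_U(m)$. So it is $R(\widetilde P)$, and $\iota$ inverts the coordinate $\lambda_1/\lambda_2$. For $t=0$ a basis consists of the elements $x^{k+\mu}y^{k-\mu}x^{-2k}\chi^{(m,k)}$ with $2h_U(m)-k\leq\mu\leq k$. This is the ring of $P$ for the lattice $\Z\oplus N'$, and $\iota$ acts as the torus element given by $(\frac12,\tau)$. The quotient is $X_P$. The action is free in codimension one because the vertices of $P$ stay primitive. The family is equivariantly trivial for $t\neq0$, so Lemma~\ref{lem:open} applies.
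\end{proof}

\section{Seeds and Adapted Polytopes}\label{sec:adapted}
Let $L:=\Z^2$. By a \emph{function} we mean here a continuous, homogeneous, piecewise linear function on $L^*_\Q$ that is integer-valued on $L^*$. For primitive $m\in L^*$ set
\[
\varepsilon_m:=\max\{0,\det(m,\cdot\,)\},\qquad\psi_m(m'):=m'+\varepsilon_m(m')\,m.
\]
Near the ray through $m$, a function $\phi$ is the sum of a linear function and $b_\phi(m)\varepsilon_m$ for a unique integer $b_\phi(m)$, its \emph{bend} at $m$. A function is convex if and only if all its bends are non-negative. The bends of $h_Z$ are the lattice lengths of the edges of $Z$, indexed by their inner normals.

\begin{definition}
A \emph{seed} consists of three primitive vectors $w_0,w_1,w_2\in L^*$ and two functions $f,g$. We always write $e:=f+2g$. To \emph{mutate} a seed at $i$, apply $\psi_{w_i}$ to the other two vectors, compose $f$ and $g$ with $\psi_{w_i}^{-1}$, and replace $w_i$ by $-w_i$. A \emph{splitting} of a seed is a pair of lattice polytopes $A,B\subset L_\Q$ such that $h_A+h_B=f$ and both $h_A+g$ and $h_B+g$ are convex.
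\end{definition}

Mutating twice at the same index changes a seed by an element of $\GL_2(\Z)$. Our initial seed $S_0$ is
\[
w_0=(0,1),\quad w_1=(-6,1),\quad w_2=(6,1),\qquad f=h_K,\quad g=4h_H-h_I,
\]
where
\begin{gather*}
K:=\conv\{(0,0),(\pm1,6)\},\qquad I:=\conv\{(0,-1),(1,-1)\},\\
H:=\conv\{(\pm1,-2),(\pm9,46),(0,47)\}.
\end{gather*}
Let $S_1,S_2,\ldots$ be obtained by mutating at $1,2,1,2,\ldots$ in turn. For even $k\geq2$ let $S'_k$ be the mutation of $S_k$ at $0$. The \emph{branch} $\cB_k$ consists of the $\GL_2(\Z)$-images of the seeds obtained from $S'_k$ by a possibly empty sequence of mutations that does not start with $0$ and has no two consecutive indices equal. Thus a mutation of a seed in $\cB_k$ either lies in $\cB_k$ or is a $\GL_2(\Z)$-image of $S_k$. The following is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:seeds}
Let $k\geq2$ be even.
\begin{enumerate}
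\item In every seed obtained from $S_0$, we have $f\geq0$ and $g\geq6$ on $L^*\setminus\{0\}$, and $f$ takes an odd value.
\item In $S_0,\ldots,S_k$ and $S'_k$, the functions $f$ and $e$ are convex, and the first coordinate of each $w_i$ is divisible by $6$.
\item $S'_k$ has a splitting, but $S_k$ does not.
\item In every seed of $\cB_k$, the integer $\lfloor b_e(m)/e(m)\rfloor$ is $1$ for $m\in\{w_0,w_1,w_2\}$ and is $0$ for all other primitive $m$. The polygon with support function $e$ has area at least $k$.
\end{enumerate}
\end{prop}

We now pass to dimension four. Write points of $\Q^2\times L_\Q$ as $(i,j,z)$, let $\pi$ be the projection to $\Q^2$, and set
\[
N:=\Z^4+\Z\cdot\tfrac12(0,1,1,0).
\]
Then $N\cap\ker\pi=L$, and the reflection $j\mapsto-j$ preserves $N$. Let $T$ be the triangle with vertices $t_1=(2,1)$, $t_2=(-2,1)$, $t_3=(0,-1)$. The points $t_\pm=(\pm1,0)$ are the midpoints of $[t_1,t_3]$ and $[t_2,t_3]$.

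\begin{definition}
A Fano polytope $P\subset N_\Q$ is \emph{adapted} to a seed if it is the convex hull of its fibres $Z_1,Z_2,Z_3,Z_+,Z_-\subset L_\Q$ over these five points, if $A:=\frac12(Z_1+Z_3)$ and $B:=\frac12(Z_2+Z_3)$ are lattice polytopes, and if
\[
h_A+h_B=f,\qquad h_{Z_+}=h_A+g,\qquad h_{Z_-}=h_B+g.
\]
\end{definition}

In this case $(A,B)$ is a splitting of the seed. Moreover the fibre of $P$ over the origin contains $\frac12(Z_++Z_-)$, whose support function is $e/2$.

\begin{prop}\label{prop:closed}
If $P$ is adapted to a seed in $\cB_k$, then every mutation of $P$ is isomorphic to a polytope adapted to a seed in $\cB_k$.
\end{prop}
\begin{proof}
Let $Q$ be the mutation by $(w,F)$, and write $w=(\bar w,w_L)\in\Z^2\times L^*$.

\smallskip\noindent\textbf{Case 1.} $\pi(F)$ is a point. We may assume that $F\subset L_\Q$. Set $\psi_L(m):=m+h_F(m)w_L$, so that $\psi(\mu,m)=(\mu+h_F(m)\bar w,\psi_L(m))$. By convex duality, the fibre of $P$ over $t\in T$ has support function $h^P_t(m)=\min_\mu\bigl(h_P(\mu,m)+\mu(t)\bigr)$. The same holds for $Q$, and hence
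\begin{equation}\label{eq:fibre}
h^Q_t\circ\psi_L=h^P_t+\bar w(t)\,h_F.
\end{equation}
Now $h_P(\mu,m)$ is the maximum of $h^P_t(m)-\mu(t)$ over our five points. By~\eqref{eq:fibre} the same is true for $Q$, so $Q$ is the convex hull of its five fibres. Before composing with $\psi_L^{-1}$, the functions $h_A$ and $h_{Z_+}$ change by the integer multiple $\bar w(t_+)h_F$, and $h_B$ and $h_{Z_-}$ change by its negative. So $Q$ satisfies the conditions for being adapted, with $f\circ\psi_L^{-1}$ and $g\circ\psi_L^{-1}$ in place of $f$ and $g$. If $w_L=0$ we are done.

Otherwise $w_L=am$ with $m$ primitive and $a\geq1$, and $F$ is a segment in $m^\perp$ of lattice length $l\geq1$. After translating $F$ we have $\psi_L=\psi_m^{al}$. The function $e\circ\psi_L^{-1}$ is convex, being the sum of the support functions of two fibres of $Q$. Its bend at $m$ is $b_e(m)-al\,e(m)$, by Lemma~\ref{lem:bend}. Proposition~\ref{prop:seeds}(iv) gives $al=1$ and $m\in\{w_0,w_1,w_2\}$. Thus $Q$ is adapted to a mutation of the seed. This new seed has a splitting, so by Proposition~\ref{prop:seeds}(iii) it is not an image of $S_k$. Hence it lies in $\cB_k$.

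\smallskip\noindent\textbf{Case 2.} $\pi(F)$ is not a point. By Lemma~\ref{lem:basic}(i), $T$ contains a translate of $h_P(w)\pi(F)$. Since $\pi(N)=\Z\times\frac12\Z$, this gives $h_P(w)\leq4$. If $w_L\neq0$ then $h_P(w)\geq e(w_L)/2\geq6$. So $w_L=0$, and the second coordinate of $\bar w$ is even because $w\in M$. The face $P_w$ must project onto an edge of $T$. Hence $\bar w$ is $(-2,2)$, $(2,2)$, or $(0,-2)$, and $h_P(w)=2$.

Suppose that $\bar w=(-2,2)$; the case $(2,2)$ is symmetric. Then $P_w$ is the convex hull of the fibres over $t_1$, $t_+$, and $t_3$. Since $g>0$, the polytope $A$ lies in the interior of $Z_+$, so no edge joins the fibres over $t_1$ and $t_3$. Along any edge of $P_w$ not parallel to $L_\Q$, the coordinate $i$ therefore changes by one, and the edge has lattice length one. By Lemma~\ref{lem:basic}(i) every edge of $F$ is parallel to $L_\Q$, a contradiction.

So $\bar w=(0,-2)$. Let $\delta\in\{1,2\}$ be the length of the range of $i$ on $F$, and let $U,V\subset L_\Q$ be the fibres of $F$ at the largest and smallest values of $i$. For fixed $m\in L^*$, the function $\mu\mapsto h_{P_w}(\mu,0,m)$ has a single break, at
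\[
\mu=\tfrac14(h_{Z_1}-h_{Z_2})(m)=\tfrac12(h_A-h_B)(m).
\]
As $2F$ is a Minkowski summand of $P_w$, the function $\mu\mapsto h_F(\mu,0,m)$ can break only there. Hence $F$ is the convex hull of its two end fibres, and $h_U-h_V=\frac\delta2(h_A-h_B)$. But $h_A-h_B\equiv f\pmod2$ takes an odd value, so $\delta=2$.

Translate $F$ so that $i$ ranges over $[-1,1]$. By Lemma~\ref{lem:basic}(i), the face $Q_w$ is a polytope $Z$ over $(0,1)$ with $Z_1=Z+2U$ and $Z_2=Z+2V$. The face $Q_{-w}$ is the convex hull of $Z_3+2U$ over $(2,-1)$ and $Z_3+2V$ over $(-2,-1)$. By Lemma~\ref{lem:basic}(ii), applied in both directions, the remaining vertices of $Q$ are the vertices of $P$ with $j=0$, which are those of $Z_\pm$. After the reflection $j\mapsto-j$ we obtain a polytope with the same $A$, $B$, and $Z_\pm$ as $P$. It is adapted to the same seed.
\end{proof}

\section{Infinitely Many Mutation Classes}
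Let $k\geq2$ be even. Choose a splitting $(A,B)$ of $S'_k$, and let $A^+$ and $B^+$ be the lattice polygons with support functions $h_A+g$ and $h_B+g$. Define
\[
P_k:=\conv\bigl(\{t_1\}\times2A,\ \{t_2\}\times2B,\ \{t_3\}\times\{0\},\ \{t_+\}\times A^+,\ \{t_-\}\times B^+\bigr)\subset N_\Q.
\]
The origin is interior to $T$ and to the fibre over $0$, hence to $P_k$. Every vertex has a coordinate $\pm1$, and none is congruent to $(0,1,1,0)$ modulo $2$. So $P_k$ is Fano, and it is adapted to $S'_k$.

\begin{lemma}\label{lem:equiv}
The varieties $X_{P_k}$ are all deformation equivalent.
\end{lemma}
\begin{proof}
All polytopes in this proof other than $P_k$ are taken in the lattice $\Z^4$. Consider the involution of the torus
\[
\iota(x_1,x_2,z_1,z_2):=(x_1,x_2^{-1},-z_1,z_2).
\]
It acts freely in codimension one on any toric variety whose fan is symmetric under $j\mapsto-j$. Indeed it has no fixed point in the torus, and it acts non-trivially on the character lattice of each toric divisor that it preserves.

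Set $\widehat A:=\conv(\{\pm1\}\times A,\{0\}\times A^+)$, define $\widehat B$ similarly, and let
\[
\widetilde P_k:=\conv\bigl(\{1\}\times\widehat A,\ \{-1\}\times\widehat B\bigr).
\]
Apply Proposition~\ref{prop:inv} to the coordinate $j$, with
\[
U=\conv(\{1\}\times A,\{-1\}\times B),\qquad V=\conv(\{1\}\times A^+,\{-1\}\times B^+).
\]
This gives $X_{P_k}\sim X_{\widetilde P_k}/\iota$.

For each seed $S$ in Proposition~\ref{prop:seeds}(ii), let $W(S)$ be the Fano polytope with support function
\[
h_{W(S)}(\mu_1,\mu_2,m)=\max\bigl\{\mu_1,\ -\mu_1+2|\mu_2|+f(m),\ -\mu_1+e(m)\bigr\}.
\]
Since $h_{\widehat A}+h_{\widehat B}=f+2\max\{|\mu_2|,g\}$, the polytope $W(S'_k)$ is the mutation of $\widetilde P_k$ by $w=(1,0,0,0)$ and $F=\{0\}\times\widehat B$. If $S'$ is the mutation of $S$ at $i$, then $W(S')$ is the mutation of $W(S)$ by $w=(0,0,w_i)$ and a unit segment in $L$. In each case $\iota$ fixes $\chi^w$, because the first coordinate of $w_i$ is even. Its linear part preserves the polytopes, the factor, and a complement to $\Z w$. By Proposition~\ref{prop:pencil},
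\[
X_{\widetilde P_k}/\iota\sim X_{W(S'_k)}/\iota\sim X_{W(S_k)}/\iota\sim\cdots\sim X_{W(S_0)}/\iota.
\]
The last variety does not depend on $k$.
\end{proof}

We can now prove our main theorem.

\begin{thm}\label{thm:main}
For every $n\geq4$ there are infinitely many $n$-dimensional Fano polytopes, no two of which are mutation equivalent, whose toric varieties are all deformation equivalent.
\end{thm}
\begin{proof}
Suppose first that $n=4$. By Proposition~\ref{prop:closed}, every polytope in the mutation class of $P_k$ is isomorphic to some $P$ adapted to a seed in $\cB_k$. By Proposition~\ref{prop:seeds}(iv), the fibre of $P$ over the origin has area at least $k/4$. Taking the convex hull of this fibre with points over $t_1$ and $t_3$, we see that $P$ has volume at least $ck$ for an absolute constant $c>0$. The least volume in the mutation class of $P_k$ therefore tends to infinity with $k$, so the $P_k$ lie in infinitely many classes. Lemma~\ref{lem:equiv} completes this case.

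Suppose next that $n\geq6$, and set $d:=n-4$. Consider the simplex $D$ of $\PP^d$ in the lattice $\Z^d+\Z\cdot a/p$, where $p$ is a large prime. Choose $a$ so that, modulo $p$, it is not proportional to any vertex or edge vector of $D$, and is not annihilated by any non-zero point of $D^\vee\cap\Z^d$. This excludes a bounded number of proper subspaces of $\mathbb{F}_p^d$, so such an $a$ exists. Then $D$ is Fano, its edges have length one, and its dual has no non-zero lattice point. In the direct sum of the two lattices, Lemma~\ref{lem:sum} applies to $\conv(P\cup D)$ for every Fano polytope $P$. The volume of $\conv(P\cup D)$ is a fixed multiple of that of $P$, so the polytopes $\conv(P_k\cup D)$ lie in infinitely many classes. Their varieties $X_{P_k}\times X_D$ are deformation equivalent.

Finally suppose that $n=5$. Take $D=[-1,1]$, and use the lattice
\[
(N\oplus\Z)+\Z\cdot\tfrac13(0,0,1,0,1).
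\]
The variety of $\conv(P_k\cup D)$ is $(X_{P_k}\times\PP^1)/\mu_3$, where $\mu_3$ multiplies $z_1$ and the coordinate on $\PP^1$ by cube roots of unity. This group commutes with $\iota$ and, by Proposition~\ref{prop:seeds}(ii), fixes every $\chi^w$ used in Lemma~\ref{lem:equiv}. So it acts on all the families there. Its diagonal action on their products with $\PP^1$ is free in codimension one, and the quotients give the required deformation equivalences.

It remains to check Lemma~\ref{lem:sum} for $\conv(P\cup D)$, with $P$ adapted. An edge joining $P$ to $D$ is primitive in $N\oplus\Z$, and it stays primitive because its $(i,j)$-component is non-zero modulo $3$. A lattice point of the dual has zero $L^*$-component, because $e/2\geq6$. Its last coordinate is then divisible by $3$ and lies in $[-1,1]$, so it is zero. We conclude as before.
\end{proof}

\begin{remark}
The deformations above are chains of families of singular varieties. We do not know whether a single irreducible family can have toric degenerations in infinitely many mutation classes. Our results do not decide the conjectures of~\cite{CKPT21}, which concern smooth and terminal Fano varieties. We also do not know whether Theorem~\ref{thm:main} holds for $n=3$.
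\end{remark}

\section{Mutation Invariants}\label{sec:inv}
We return to an arbitrary lattice $N$. For a Fano polytope $P$, let $N_0\subset N$ be generated by the vertices and the primitive edge vectors of $P$. Let $M_0\supset M$ be its dual, and write $[m]$ for the class of $m\in M_0$ in the finite group $\Gamma(P):=M_0/M$. Set
\[
\Lambda(P):=\{[m]\mid m\in P^\vee\cap M_0\}.
\]
A related sublattice invariant of polygons appears in~\cite{KNP17}.

Let $E=[v,v+\ell u]$ be an edge, with $u$ primitive. Its \emph{height} $r$ is the divisibility of $v$ in $N/\Z u$. Following~\cite{AK14}, we call $E$ \emph{residual} if $r\nmid\ell$. When $n=3$, let $\pm x_E$ be the generators of the annihilator of $E$ in $M_0$, and set
\[
\Sigma_r(P):=\{\pm[x_E]\mid E\text{ is a residual edge of height }r\}.
\]

\begin{prop}\label{prop:invariants}
A mutation from $P$ to $Q$ induces an isomorphism $\Gamma(P)\cong\Gamma(Q)$ which identifies $\Lambda(P)$ with $\Lambda(Q)$ and, when $n=3$, identifies $\Sigma_r(P)$ with $\Sigma_r(Q)$ for every $r$.
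\end{prop}
\begin{proof}
Let $0$ be a vertex of the factor $F$. By Lemma~\ref{lem:basic}(i), every vertex $a$ of $F$ lies in $N_0(P)$. So the maps $v\mapsto v+w(v)a$, which are transposes of the linear pieces of $\psi^{-1}$, preserve both $N$ and $N_0(P)$. The vertices of $Q$ thus lie in $N_0(P)$. The primitive edge vectors of $Q$ are the primitive normals to the walls along which $h_Q$ is non-linear. Near a general point, such a wall is the image under $\psi$ of a wall of $h_P$ or of $h_F$, so these vectors also lie in $N_0(P)$. By symmetry $N_0(Q)=N_0(P)$. Each linear piece of $\psi$ preserves $M_0$ and acts trivially on $M_0/M$, so $\Lambda(Q)=\Lambda(P)$.

Let $E=[v,v+\ell u]$ be residual of height $r$, and work near a general point of its wall, which lies in $u^\perp$. There $\psi$ is linear on each side of $u^\perp$. After composing with the inverse of one of these linear pieces, we may assume that $\psi$ is the identity on the side where $h_P(m)=-m(v)$. On the other side it is $m\mapsto m+m(u)w'$ for some $w'\in M\cap u^\perp$. The function $h_Q$ is given on the two sides by the points $v$ and $v+\ell'u$, where
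\[
\ell'=\ell-w'(v)\equiv\ell\not\equiv0\pmod r.
\]
So these points span a residual edge of $Q$ with the same height and annihilator as $E$. Thus $\Sigma_r(P)\subseteq\Sigma_r(Q)$, and equality follows by symmetry.
\end{proof}

\section{Fake Weighted Projective Threefolds}\label{sec:fake}
For $c\in\{1,2\}$ let $P^{(c)}$ be the simplex
\[
\conv\{(3,0,1),\ (0,3,1),\ (-12,-15,1),\ (0,0,-1)\}
\]
in the lattice $N^{(c)}:=\Z^3+\Z\cdot\frac15(c,-c,1)$. It defines a fake weighted projective space with weights $(4,5,1,10)$ and multiplicity $45$.

\begin{thm}\label{thm:fake}
The varieties $X_{P^{(1)}}$ and $X_{P^{(2)}}$ are fibres of a single Fano family. However $P^{(1)}$ and $P^{(2)}$ are not mutation equivalent, even through polytopes that are not simplices.
\end{thm}
\begin{proof}
The first three vertices are $(3\rho,1)$, where $\rho\in\{(1,0),(0,1),(-4,-5)\}$. The coordinates of each $\rho$ sum to $1$ modulo $5$. Hence, modulo $5$, the vector $(c,-c,1)$ lies neither in the plane spanned by $(\rho,0)$ and $(0,0,1)$ nor in the plane where the last coordinate vanishes. The vertices and primitive edge vectors for $\Z^3$ therefore stay primitive in $N^{(c)}$. They include $(0,0,-1)$, $(1,1,0)$, and $(2,3,0)$, so $N_0=\Z^3$. We identify $\Gamma(P^{(c)})$ with $\Z/5$ by $[m]=c(m_1-m_2)+m_3$.

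If $m\in\Z^3$ lies in the dual polytope, then $m_3\leq1$ and $(m_1,m_2)\cdot\rho\geq-2/3$ for all $\rho$. This forces $m_1=m_2=0$, and so $\Lambda(P^{(c)})=\{0,\pm1\}$. The three edges through $(0,0,-1)$ have length $1$ and height $3$. Their vectors $x_E$ are $(0,1,0)$, $(1,0,0)$, and $(5,-4,0)$. The other edges have height dividing $5$. Thus $\Sigma_3(P^{(c)})=\{\pm c\}$. No automorphism of $\Z/5$ both preserves $\{0,\pm1\}$ and sends $\{\pm1\}$ to $\{\pm2\}$, so the simplices are inequivalent by Proposition~\ref{prop:invariants}.

We now construct the family. The vectors $\rho$ define the surface $Y_o=\PP(1,4,5)$, of degree $5$. Let $\theta$ be the element of its torus given by $\frac15(1,-1)$. The singularities of $Y_o$ are $A_4$ and $\frac14(1,1)$. They have the $\Q$-Gorenstein smoothings
\[
xy=\xi^5+t\qquad\text{and}\qquad(xy=\eta^2+t)/\mu_2,
\]
where $\xi=\chi^{(1,-1)}$ and $\eta^2=\chi^{(-3,2)}$. Both are $\theta$-equivariant, since $\xi^5$ and $\eta^2$ are invariant. The map from global to local $\Q$-Gorenstein deformations of $Y_o$ is smooth~\cite[Proposition~3.1]{HP10}, and it remains smooth on $\theta$-fixed loci. So there is a $\theta$-equivariant $\Q$-Gorenstein smoothing of $Y_o$ over a pointed curve $(C,o)$. Its general fibre is the quintic del Pezzo surface $Y$.

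Let $\mathcal{A}$ be the relative anticanonical ring. By Kawamata--Viehweg vanishing it is flat and commutes with base change. The $\theta$-invariants in $\mathcal{A}_1$ have rank two, being spanned at $o$ by $\chi^{(0,0)}$ and $\chi^{(-1,-1)}$. Choose an invariant section $s$ lifting $\chi^{(0,0)}$, and set
\[
\cR:=\mathcal{A}[u,v]/(u^3-s),\qquad\deg\mathcal{A}_1=3,\quad\deg u=\deg v=1.
\]
The fibre at $o$ is Gorenstein, with basis the monomials $\chi^mu^av^b$ such that $b\geq0$ and $3m(\rho)+a\geq0$ for all $\rho$. Its $\Proj$ is the toric variety of our simplex in the lattice $\Z^3$. Let a generator of $\mu_5$ act by $\theta^c$ on $\mathcal{A}$, trivially on $u$, and by $e^{-2\pi i/5}$ on $v$. Lemma~\ref{lem:open} gives a Fano family with special fibre $X_{P^{(c)}}$.

A general fibre of this family is determined by $Y$, an automorphism of order five, and a point $[s]$ in the pencil of invariant anticanonical sections. The automorphism group of $Y$ is the symmetric group on five letters~\cite[\S8.5]{Dol12}, in which all elements of order five are conjugate. After a finite base change and shrinking, the families for $c=1$ and $c=2$ are therefore pulled back, away from $o$, from one family over the pencil $\PP^1$. By altering $s$ by a section vanishing at $o$, we can make both maps to $\PP^1$ non-constant.

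Choose a smooth connected projective curve dominating both base curves over $\PP^1$, with points $o_1$ and $o_2$ above the two special points. After a further double cover we may take $o_1\neq o_2$. The two pulled-back families are defined near $o_1$ and near $o_2$ respectively, and they agree over a dense open set. Removing finitely many other points and gluing gives the required family.
\end{proof}

\appendix
\section{The Tree of Seeds}\label{app}
Every function $\phi$ is a difference of support functions of lattice polygons. Hence
\begin{equation}\label{eq:balance}
\sum_mb_\phi(m)\,m=0,\qquad\phi(w)+\phi(-w)=\tfrac12\sum_mb_\phi(m)\,|\det(w,m)|,
\end{equation}
with sums over primitive $m$. Conversely, any finitely supported integers $b(m)$ satisfying the first identity are the bends of a function.

\begin{lemma}\label{lem:bend}
Let $\phi':=\phi\circ\psi_w^{-1}$. Then $b_{\phi'}(\psi_w(m))=b_\phi(m)$ for $m\neq\pm w$, and
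\[
b_{\phi'}(w)=b_\phi(w)-\phi(w),\qquad b_{\phi'}(-w)=b_\phi(-w)+\phi(-w).
\]
\end{lemma}
\begin{proof}
Away from $\pm w$ the map $\psi_w$ is locally in $\GL_2(\Z)$. Near either of these two rays write $\phi=\ell+b\,\varepsilon_w$ with $\ell$ linear. Then $\phi'=\ell+(b-\ell(w))\varepsilon_w$.
\end{proof}

In $S_0$ set $\nu:=(0,-1)$. In later seeds, $\nu$ denotes its image under the maps $\psi_{w_i}$. The following table lists every ray on which $f$ or $g$ bends in $S_0$, with the values that we need.
\[
\begin{array}{cccccc}\toprule
 & w_0 & w_1 & w_2 & \nu & (\pm1,-9)\\\midrule
b_f & 0 & 1 & 1 & 2 & 0\\
f & 0 & 0 & 0 & &\\
b_g & 7 & 32 & 32 & -1 & 4\\
g & 7 & 25 & 31 & &\\\bottomrule
\end{array}
\]

\begin{lemma}\label{lem:coords}
In $S_k$, give the vector $-(\alpha w_1+\beta w_2)$ the coordinates $(\alpha,\beta)$.
\begin{enumerate}
\item Both coordinates of $\nu$ and of $w_0$ lie in $\frac12+\Z$. We have $b_f(\nu)=2$, and every other $m$ with $b_f(m)\neq0$ has integer coordinates.
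\item Let $k\geq2$ be even. Then $\nu$ and $w_0$ are not parallel, each of $\nu$, $w_0$, $\nu-w_0$ satisfies $0<\alpha<\beta$, and $\beta(w_0)\geq k$. Every $m\neq w_1,w_2$ with $b_f(m)\neq0$ has $\alpha,\beta\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|\det(w_1,w_2)|=12$ in every $S_k$. Mutation at $1$ replaces $\alpha$ by $12\max\{0,\beta\}-\alpha$, and mutation at $2$ is symmetric. In $S_0$ we have $\nu=(\frac12,\frac12)$ and $w_0=(-\frac12,-\frac12)$, so their coordinates stay in $\frac12+\Z$. By Lemma~\ref{lem:bend} the bend of $f$ at $\nu$ never changes, and its other bends lie at $w_1$, $w_2$, and the images of earlier values of $w_1$ and $w_2$. This proves~(i).

In $S_2$ we have $\nu=(\frac{11}2,\frac{131}2)$ and $w_0=(\frac12,\frac{13}2)$, with difference $(5,59)$. Mutating at $1$ and then at $2$ acts on the region $0\leq\alpha<\beta$ by the invertible linear map
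\[
(\alpha,\beta)\mapsto(12\beta-\alpha,\ 143\beta-12\alpha).
\]
This sends the region into $0<\alpha<\beta$, and multiplies $\beta$ by more than $131$. The same two steps send the old vectors $w_1=(-1,0)$ and $w_2=(0,-1)$ to $(1,12)$ and $(0,1)$, which lie in the region. This proves~(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seeds}]
(i) Mutation permutes the values of $f$ and $g$ on $L^*\setminus\{0\}$, so it is enough to consider $S_0$. There $0\in K$ and $f(-1,0)=1$. Also $I\subset H$ and $h_H\geq2$ on $L^*\setminus\{0\}$, so $g\geq3h_H\geq6$.

\smallskip
(ii) The divisibility is clear, since each $\psi_{w_i}$ adds multiples of $w_i$. In $S_0$, for $\phi\in\{f,g\}$, we have $b_\phi(w_i)\geq\phi(w_i)$ for all $i$ and $b_\phi\geq0$ away from $\nu$. By Lemma~\ref{lem:coords}, each mutation on the way to $S'_k$ is at a vector that is not parallel to $\nu$ or to the other two vectors of the seed. By Lemma~\ref{lem:bend} and~(i), these inequalities persist, as do the values $b_f(\nu)=2$ and $b_g(\nu)=-1$. Hence $f$ and $e$ are convex.

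\smallskip
(iii) Suppose that $(A,B)$ is a splitting of $S_k$. Since $b_g(\nu)=-1$ and $b_f(\nu)=2$, both $h_A$ and $h_B$ have bend exactly $1$ at $\nu$. Any other ray on which $h_A$ bends is one on which $f$ bends. By~\eqref{eq:balance} and Lemma~\ref{lem:coords}(i), the vector $\nu$ has integer coordinates, a contradiction.

To split $S'_k$, we first work in $S_k$. Let $(\alpha,\beta)$ be the coordinates of $\nu-w_0$; these are positive integers. Choose a function $f_1$ whose only bends are $1,-1,\alpha,\beta$, at $\nu,w_0,w_1,w_2$ respectively, and set $f_2:=f-f_1$. By~\eqref{eq:balance} and Lemma~\ref{lem:coords}(ii),
\[
b_f(w_1)\geq2\alpha(\nu)\geq\alpha,\qquad b_f(w_2)\geq2\beta(\nu)\geq\beta.
\]
So $f_2$ is convex, with bend $1$ at both $\nu$ and $w_0$. For $l=1,2$ define
\[
f'_l:=(f_l+c_l\,\varepsilon_{w_0})\circ\psi_{w_0}^{-1},\qquad c_l:=f_l(w_0)-b_{f_l}(w_0).
\]
Since $c_1+c_2=f(w_0)-b_f(w_0)=0$, the sum $f'_1+f'_2$ is the function $f$ of $S'_k$. By Lemma~\ref{lem:bend}, the bend of $f'_l$ at $w_0$ is zero, and its bend at $-w_0$ is
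\[
b_{f_l}(-w_0)+\bigl(f_l(w_0)+f_l(-w_0)\bigr)-b_{f_l}(w_0).
\]
The bracket is a positive integer by~\eqref{eq:balance}, because $\nu$ is not parallel to $w_0$ and the bends of $f_l$ away from $w_0$ are non-negative. As $b_{f_l}(w_0)\leq1$, the displayed bend is non-negative. So $f'_1$ and $f'_2$ are convex, and each has bend $1$ at $\nu$. By the proof of~(ii), the only negative bend of $g$ in $S'_k$ is $-1$, at $\nu$. Hence $f'_1+g$ and $f'_2+g$ are convex, and we have a splitting.

\smallskip
(iv) We use the standard growth argument for cyclic quivers on three vertices~\cite{BBH11}. For $\{i,j,l\}=\{0,1,2\}$ set $d_i:=|\det(w_j,w_l)|$. Suppose that $\sum d_iw_i=0$ and $d_jd_l>d_i$. Direct substitution shows that mutation at $i$ replaces $d_i$ by $d_jd_l-d_i$, fixes $d_j$ and $d_l$, and preserves the relation.

In $S_k$ the relation holds, with $(d_0,d_1,d_2)=(12,12\alpha(w_0),12\beta(w_0))$. Here $d_1\geq6$ and $d_2\geq78$, with $d_1<d_2$. So in $S'_k$ the new entry $d_0$ is strictly the largest. Each further step into $\cB_k$ replaces a smaller entry by one that is strictly the largest. Throughout $\cB_k$ the three vectors are therefore pairwise non-parallel, and $\max d_i\geq12k$.

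In $S_0$ the pairs $(b_e,e)$ at $w_0,w_1,w_2$ are $(14,14)$, $(65,50)$, $(65,62)$, and elsewhere $0\leq b_e\leq8<e$. So the statement about $\lfloor b_e/e\rfloor$ holds in $S_0$. By Lemma~\ref{lem:bend} it is preserved whenever we mutate a seed whose vectors are pairwise non-parallel. It thus holds in $S_0,\ldots,S_k$ and throughout $\cB_k$. In particular $e$ is the support function of a lattice polygon with edges normal to $w_0,w_1,w_2$. This polygon has area at least $\frac12\max d_i\geq k$.
\end{proof}

\end{document}
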